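\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\Add}{{\mathcal A}dd}
\newcommand{\gen}{{\mathfrak g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nil}{{\mathrm{nil}}}
\newcommand{\cl}{{\mathrm{cl}}}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lb}{(\!(}
\newcommand{\rb}{)\!)}
\newcommand{\lsb}{[\![}
\newcommand{\rsb}{]\!]}
\newcommand{\pf}{\noindent{\sl Proof:} }

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
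\newtheorem{rem}[equation]{Remark}

\title{Additive forms on the formal loop space as residues.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a smooth algebraic super-variety $X$, Kapranov and Vasserot proved that the
transgression is a quasi-isomorphism from the de Rham complex of $X$ in degrees
$\geqslant 2$ to the complex of additive forms of positive degree on the formal
loop space $\Lc X$. We give a short proof, which uses no coordinates on $X$.
Evaluating an additive form on a single loop with two poles shows that it is the
residue of a density. It follows that the transgression is injective and that its
cokernel is contractible. The classification of additive functions, on which the
original proof rests, becomes a corollary.
\end{abstract}

\tableofcontents

\addtocounter{section}{-1}

\section{Introduction.}

Fix a smooth algebraic super-variety $X$ over $\CC$, for instance an ordinary
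smooth variety. Its {\em formal loop space} $\Lc X$, constructed by Kapranov and
Vasserot \cite{KV1, KV}, parametrizes maps from the punctured formal disk to $X$
whose polar part is nilpotent. Taking the residue along the loop gives the
{\em transgression}
$$\tau:\ \Omega^{m+1}(X)\lra\Omega^m(\Lc X).$$
The forms so obtained are {\em additive}: when several punctures on a curve
collide, the sum of the values at these punctures stays regular and tends to the
value at the limiting puncture. Additive forms make up a complex of sheaves
$\Add^\bullet_X$ on $X$. The main result of \cite{KV} (Theorem 6.3.1 and its
corollary) is that
$$\tau:\ \Omega^{\geqslant 2}_X\lra\Add^{\geqslant 1}_X[-1]$$
is a quasi-isomorphism. This connects the geometry of $\Lc X$ with the complex
$\{\Omega^2_X\to\Omega^{3,\cl}_X\}$ by which sheaves of chiral differential
operators are classified in \cite{GMS}.

\vskip .2cm

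The proof in \cite{KV}, the only one we know of, has two stages. First, additive
{\em functions} are identified with closed 2-forms. For ordinary varieties this had
been done in \cite{KV3} by means of vertex algebras. In \cite{KV} it is done by
studying the Hessian along constant loops, by computing with loops having two and
three poles, and by an induction over the Taylor coefficients. Second, this result
is applied to the super-variety $\Spec\Omega^\bullet_X$. The outcome is compared
with $\Omega^\bullet_X$ in the derived category, through a double complex on which
$SL_{1|2}$ acts.

\vskip .2cm

Our purpose is to show that forms of positive degree can be treated directly, and
that they are easier than functions. The reason is that an $m$-form is a function
of a loop and a vector field along it, homogeneous of degree $m$ in the vector
field. Let us keep the loop fixed and multiply the vector field by
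$$1+\eps\,\frac{t}{t-z},\qquad \eps^2=0.$$
At $z=0$ this multiplies the value of the form by $1+m\eps$. For $z\neq 0$ it
creates a simple pole at a point where the loop is regular. Additivity compares the
two situations, and the comparison expresses the form as the residue of a density
(Proposition \ref{two-poles}). Densities form a complex with an evident contracting
homotopy, which descends to the cokernel of $\tau$. This is the whole proof. It
shows a little more, namely that $\tau$ is a homotopy equivalence of complexes of
sheaves (Theorem \ref{main}).

\vskip .2cm

Several ingredients come from earlier work. Regarding forms as functions of odd
tangent vectors is a standard device, see \cite{Kontsevich, KV}. The idea of
exploiting regularity as poles collide is taken from \cite{KV}, \S 6.2, and our use
of it resembles the deformation of contours familiar from vertex algebras. Densities
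modulo total derivatives are the local forms of the formal calculus of variations,
see \cite{DZ}, \S 2.2, and our operator $E/m$ plays the role of the interior Euler
operator \cite{Anderson}. The homotopy $h$ is the contraction with the generator of
loop rotations. It is one of the odd operators of $\mathfrak{sl}(1|2)$ used in
\cite{KV}, and a similar homotopy appears in \cite{MSV}. What we add is the identity
of Proposition \ref{two-poles} and the resulting description of the cokernel of
$\tau$. Only definitions are borrowed from \cite{KV}; none of its results is used.

\vskip .2cm

The paper is arranged as follows. Section 1 recalls the definitions in terms of
functors of points. Section 2 introduces densities and their residues. In Section 3
we prove the main theorem and then deduce the description of additive functions.


\section{Forms on the formal loop space.}

\subsection{Basic definitions.}

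All algebras are super-commutative $\CC$-algebras, and their homomorphisms are even.
The results to be proved are local on $X$, and our constructions will commute with
restriction to affine open subsets. So we take $X=\Spec A$ and write
$\Omega=\bigoplus_q\Omega^q$ for the de Rham complex of $A$. It is the
super-commutative algebra generated by the elements $a$ and $da$, $a\in A$, with $d$
an odd derivation.

Fix a smooth, purely even curve $C$. Let $I$ be a nonempty finite set, $R$ an
algebra, and $c=(c_i)$ an $R$-point of $C^I$. The sum of the graphs of the $c_i$ is
a divisor $\Gamma\subset\Spec R\times C$. We have three algebras
$$\hO_c\ \subset\ \Kc^\nil_c\ \subset\ \Kc_c.$$
The first consists of the functions on the formal neighborhood of $\Gamma$. In the
third, poles along $\Gamma$ are allowed. The second consists of the elements which
become regular over $R_{\mathrm{red}}$. These algebras do not change when a point of
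$c$ is repeated. If $c=(c',c'')$ and the divisors of $c'$ and $c''$ are disjoint,
then $\Kc_c=\Kc_{c'}\times\Kc_{c''}$, and similarly for the other two. For a single
point, a formal coordinate $t$ identifies them with
$$R\lsb t\rsb\ \subset\ R\lb t\rb^\nil\ \subset\ R\lb t\rb,$$
where the middle term consists of the series with nilpotent coefficients in negative
degrees.

An $R$-point of the super-ind-scheme $\Lc_{C^I}X$ is a pair formed by $c$ and a
homomorphism $A\to\Kc_c^\nil$, called a {\em loop}. Loops with values in $\hO_c$ are
called {\em arcs} and form $\Lc^0_{C^I}X$. Likewise, $R$-points of $\Lc X$ and
$\Lc^0X$ are homomorphisms from $A$ to $R\lb t\rb^\nil$ and to $R\lsb t\rsb$. The
group $K$ of formal coordinate changes $t\mapsto a_1t+a_2t^2+\cdots$ and the Lie
algebra $\gen=\CC\lsb t\rsb\,d/dt$ act on $\Lc X$ and preserve $\Lc^0X$.

\subsection{Super-loops and additive forms.}

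By a {\em super-loop} at $c$ we mean a homomorphism $\phi:\Omega\to\Kc_c$ such that
$\phi(A)\subset\Kc_c^\nil$. It is a {\em super-arc} if $\phi(\Omega)\subset\hO_c$.
The same words apply with $R\lb t\rb$ in place of $\Kc_c$. For an even element
$g\in\Kc_c$ we define a new super-loop $g\cdot\phi$ by
\begin{equation}\label{scaling}
(g\cdot\phi)(a)=g^q\,\phi(a),\qquad a\in\Omega^q.
\end{equation}
Thus the underlying loop is unchanged, and the odd vector field along it is
multiplied by $g$.

\begin{lem}\label{dictionary}
A relative $m$-form on $\Lc_{C^I}X$ over $C^I$ is the same as a rule $\xi$ which
assigns an element $\xi(\phi)\in R$ to every super-loop $\phi$ at every
$c\in C^I(R)$, naturally in $R$, and satisfies
$\xi(\lambda\cdot\phi)=\lambda^m\xi(\phi)$ for even $\lambda\in R$. Its restriction
to $\Lc^0_{C^I}X$ is zero if and only if it vanishes on super-arcs. The same holds
for forms on $\Lc X$.
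\end{lem}

\pf Let $P$ be an algebra over a base algebra $O$, and let $\eta$ be an odd
variable. Homomorphisms of $O$-algebras $\phi:\Omega^\bullet_{P/O}\to R$ correspond
to homomorphisms of $O$-algebras $P\to R[\eta]$, by
$p\mapsto\phi(p)+\eta\,\phi(dp)$. By the Yoneda lemma, a relative $m$-form on a
super-scheme is therefore a natural $R$-valued function of the $R[\eta]$-points
lying over $R$-points of the base, homogeneous of degree $m$ under rescaling of
$\eta$. This passes to ind-schemes, where a form is by definition a compatible
family of forms on the terms of the inductive system. Finally, an $R[\eta]$-point of
$\Lc_{C^I}X$ over $c$ is a homomorphism $A\to\Kc_c^\nil\oplus\eta\Kc_c$, that is, a
super-loop. Arcs correspond to super-arcs. \qed

\begin{Defi}\label{additive}
An $m$-form $\xi$ on $\Lc X$ is {\em additive} if it vanishes on super-arcs, is
$(\gen,K)$-invariant, and there are relative $m$-forms $\xi_I$ on the $\Lc_{C^I}X$,
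vanishing on super-arcs, with the following properties.

(a) For $|I|=1$ we have $\xi_I(\phi)=\xi(\phi)$, where on the right $\phi$ is
written in any formal coordinate at $c$.

(b) The value $\xi_I(\phi)$ does not change when the points of $c$ are relabeled or
repeated.

(c) If $c=(c',c'')$ with disjoint divisors and $\phi=(\phi',\phi'')$, then
$\xi_{I'\sqcup I''}(\phi)=\xi_{I'}(\phi')+\xi_{I''}(\phi'')$.
\end{Defi}

This is the definition of \cite{KV}, \S 6.1. The forms are indexed there by
surjections $J\to I$, but the form attached to a surjection is just the restriction
of $\xi_J$ over an open subset of $C^J$. Additive forms constitute a subcomplex
$\Add^\bullet$ of the de Rham complex of $\Lc X$. As $X$ runs over the open subsets
of a given super-variety, one obtains the complex of sheaves $\Add^\bullet_X$.


\section{Densities and the transgression.}

\subsection{The complex of densities.}

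Let $W$ be the module of K\"ahler differentials of the algebra $\Omega$, and
$\partial:\Omega\to W$ the universal even derivation. Elements of $W$ will be called
{\em densities}. We write $W^m$ for the span of the $a\,\partial b$ with
$a\in\Omega^{m-q}$, $b\in\Omega^q$, $0\leqslant q\leqslant m$. The differential of
$\Omega$ extends to $W$ by the Leibniz rule and the relation $d\partial=\partial d$.

Densities can be evaluated on super-arcs. Indeed, the natural functions of a
super-arc $\beta:\Omega\to R\lsb t\rsb$ form the algebra generated by the Taylor
coefficients $a_n$ of $\beta(a)$, where $a\in\Omega$ and $n\geqslant 0$. The
relations say that $a_n$ is linear in $a$, that $1_n=\delta_{n,0}$, and that
$(ab)_n=\sum_i a_ib_{n-i}$. Under the rotation $t\mapsto\lambda t$ the generator
$a_n$ has weight $n$. In weight $0$ these relations define $\Omega$. In weight $1$
they define $W$, with $a\,\partial b=a_0b_1$. Hence $W^m$ is the space of natural
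functions $\alpha$ of a super-arc such that
\begin{equation}\label{weight-one}
\alpha(\lambda\cdot\beta)=\lambda^m\alpha(\beta),\qquad
\alpha\bigl(\beta(\lambda t)\bigr)=\lambda\,\alpha(\beta)
\end{equation}
for all even invertible $\lambda\in R$.

Let $\iota:\Omega\to W$ be the odd derivation such that $\iota(a)=0$ and
$\iota(da)=\partial a$ for $a\in A$. Note that
$\iota(\Omega)\subset\Omega\,\partial A$. By the universal property of $\partial$
there are unique odd $\Omega$-linear maps
$$h:W\to W,\quad h\partial=\iota,\qquad\qquad
\mu:W\to\Omega,\quad \mu\partial=d.$$

\begin{lem}\label{homotopy}
(a) We have $dh+hd=\Id$ on $W$ and $d\iota+\iota d=\partial$ on $\Omega$.

(b) The subspace $V=\partial\Omega+\iota\Omega\subset W$ is preserved by $d$ and
$h$, and contains $W^0$.

(c) We have $\mu\iota=q\cdot\Id$ on $\Omega^q$.
\end{lem}

\pf (a) The operator $dh+hd$ is $\Omega$-linear. It fixes the generators
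$\partial a$ and $\partial da$, $a\in A$, because $h\partial a=0$ and
$h\partial da=\partial a$. Composing with $\partial$ gives the second equality.

(b) We have $d\partial=\partial d$, $d\iota=\partial-\iota d$, $h\partial=\iota$ and
$h\iota=0$. Further, $W^0$ is spanned by the elements
$a\,\partial b=\pm\iota(a\,db)$ with $a,b\in A$.

(c) The map $\mu\iota$ is an even derivation of $\Omega$ which kills $a$ and fixes
$da$ for $a\in A$. \qed

\subsection{Residues of densities.}

Let $\Kc^1_c$ be the module of 1-forms along $C$ with coefficients in $\Kc_c$, and
$d_C:\Kc_c\to\Kc_c^1$ the differential. We need the classical {\em total residue}
$\Res_c:\Kc^1_c\to R$. It is $R$-linear, natural in $R$, and zero on regular forms.
It is unchanged by relabeling or repeating points and adds up over disjoint divisors.
For one point it is the coefficient of $dt/t$ in any formal coordinate.

Let us recall why it exists. Polar parts of forms commute with base change, so it is
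enough to define $\Res_c$ for the universal divisor over $C^I$. There one takes the
sum of the residues at the moving points. This is a rational function on $C^I$.
Locally it is an integral over fixed small circles, so it is holomorphic, and hence
regular. The listed properties then reduce to identities between regular functions,
which hold at each $\CC$-point, together with the invariance of the residue under
changes of variable.

A super-loop $\phi$ at $c$ gives a derivation $d_C\phi:\Omega\to\Kc^1_c$, and
therefore a map
$$\phi^*:W\to\Kc_c^1,\qquad \phi^*(a\,\partial b)=\phi(a)\,d_C\phi(b).$$
For $\alpha\in W^m$ we define an $m$-form $\oint\alpha$ on $\Lc X$ by
$$\Bigl(\oint\alpha\Bigr)(\phi)=\Res_{t=0}\,\phi^*\alpha,
\qquad \phi:\Omega\to R\lb t\rb.$$
Let $\phi_z:\Omega\to R\lb z\rb\lsb s\rsb$ be the super-arc obtained from $\phi$ by
putting $t=z+s$ and expanding in $s$. For $\alpha=a\,\partial b$ we have
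$\alpha(\phi_z)=\phi(a)(z)\,\phi(b)'(z)$. So for every density $\alpha$
\begin{equation}\label{residue-arc}
\Bigl(\oint\alpha\Bigr)(\phi)=\Res_{z=0}\,\alpha(\phi_z)\,dz.
\end{equation}

\begin{prop}\label{residues-additive}
The map $\oint$ is a morphism of complexes $W^\bullet\to\Add^\bullet$ which vanishes
on $\partial\Omega$.
\end{prop}

\pf Put $\xi_I(\phi)=\Res_c\phi^*\alpha$. The properties of the total residue say
that these forms vanish on super-arcs and satisfy (a)--(c) of Definition
\ref{additive}. The residue is invariant under changes of coordinate and kills
derivatives. This gives $(\gen,K)$-invariance and the equality $\oint\partial a=0$.
Finally, $\oint a\,\partial b=\sum_n n\,a_{-n}b_n$, where $a_n$ now denotes the form
on $\Lc X$ given by the coefficient of $t^n$ in $\phi(a)$. Since $d(a_n)=(da)_n$,
the map $\oint$ commutes with $d$. \qed

\vskip .2cm

The {\em transgression} of $\omega\in\Omega^{m+1}$ is defined by pulling $\omega$
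back along the universal loop and taking the residue of the terms containing $dt$,
see \cite{KV}, \S 6.1. The pullback replaces each $a\in A$ by the series $a(t)$, and
each $da$ by $(da)(t)+dt\cdot a'(t)$. The terms containing $dt$ are therefore
computed by the derivation $\iota$:
\begin{equation}\label{tau}
\tau(\omega)=\oint\iota(\omega).
\end{equation}
(We write $dt$ on the left. Other conventions change only signs.) By Lemma
\ref{homotopy}(a) and Proposition \ref{residues-additive}, the form $\tau(\omega)$
is additive and $d\tau=-\tau d$. Thus $\tau$ is a morphism of complexes
$\Omega^\bullet\to\Add^\bullet[-1]$.


\section{The main results.}

\subsection{Additive forms are residues.}

Let $\xi$ be an additive $m$-form and $\eps$ an even variable with $\eps^2=0$. As
$\xi$ vanishes on super-arcs, the formula
\begin{equation}\label{E}
\xi\bigl((1+\eps/t)\cdot\beta\bigr)=\eps\,(E\xi)(\beta)
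\end{equation}
defines a natural function $E\xi$ of a super-arc $\beta$, homogeneous of degree $m$.
The left side is invariant under the substitution $t\mapsto\lambda t$, which turns
it into $\eps\lambda^{-1}(E\xi)(\beta(\lambda t))$. So $E\xi$ satisfies
\eqref{weight-one}, and we have obtained a linear map $E:\Add^m\to W^m$.

\begin{prop}\label{two-poles}
For every additive $m$-form $\xi$ we have $\oint E\xi=m\,\xi$.
\end{prop}

\pf Let $\phi:\Omega\to R\lb t\rb$ be a super-loop, and put $B=R[\eps]\lsb z\rsb$.
Choose a $\CC$-point of $C$ and identify its completed local ring with
$\CC\lsb t\rsb$. The homomorphisms $t\mapsto 0$ and $t\mapsto z$ define a $B$-point
$c=(c_1,c_2)$ of $C^2$. The multiples of its divisor are the spectra of the algebras
$B[t]/(t(t-z))^n$. Since $B$ is $z$-adically complete,
$$\hO_c=B\lsb t\rsb,\qquad
\Kc_c=B\lsb t\rsb\bigl[t^{-1},(t-z)^{-1}\bigr]\ \supset\ R\lb t\rb.$$
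We can therefore regard $\phi$ as a super-loop at $c$ and set
$$\psi=\Bigl(1+\frac{\eps t}{t-z}\Bigr)\cdot\phi,\qquad
F=\xi_{\{1,2\}}(\psi)\ \in\ R[\eps]\lsb z\rsb.$$
We compute the constant term of the series $F$ in two ways.

At $z=0$ the two points coincide and $\psi$ becomes $(1+\eps)\cdot\phi$. By
Definition \ref{additive}(a),(b) and homogeneity,
$$F(0)=(1+m\eps)\,\xi(\phi).$$

Over $B[z^{-1}]$ the two points are disjoint. By Definition \ref{additive}(a),(c) we
have $F=\xi(\psi_1)+\xi(\psi_2)$ in $R[\eps]\lb z\rb$, where $\psi_i$ is the
expansion of $\psi$ at $c_i$. The first expansion is
$$\psi_1=\Bigl(1-\eps\sum_{k\geqslant 1}t^kz^{-k}\Bigr)\cdot\phi.$$
It is defined over the polynomial ring $R[\eps][z^{-1}]$ and reduces to $\phi$ at
$z^{-1}=0$. By naturality, $\xi(\psi_1)$ is a polynomial in $z^{-1}$ with constant
term $\xi(\phi)$. The second expansion, in the coordinate $s=t-z$, is
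$$\psi_2=(1+\eps)(1+\eps z/s)\cdot\phi_z.$$
Here $\phi_z$ is a super-arc, so homogeneity and \eqref{E}, with $\eps z$
substituted for $\eps$, give $\xi(\psi_2)=\eps z\,(E\xi)(\phi_z)$. Adding the
constant terms, we find
$$F(0)=\xi(\phi)+\eps\,\Res_{z=0}\,(E\xi)(\phi_z)\,dz.$$
Now compare the coefficients of $\eps$ in the two expressions for $F(0)$ and use
\eqref{residue-arc}. \qed

\begin{lem}\label{parts}
For $a\in\Omega^{m-q}$ and $b\in\Omega^q$ we have
$$E\oint a\,\partial b\ =\ m\,a\,\partial b-q\,\partial(ab).$$
\end{lem}

\pf Let $\beta$ be a super-arc and $g=1+\eps/t$. Writing $a,b$ for the power series
$\beta(a),\beta(b)$, we have
$$(g\cdot\beta)^*(a\,\partial b)=g^{m-q}a\,(g^qb)'\,dt=
\Bigl(ab'+\frac{\eps m\,ab'}{t}-\frac{\eps q\,ab}{t^2}\Bigr)dt.$$
The residue of this form is $\eps\bigl(m\,a_0b_1-q\,(ab)_1\bigr)$. \qed

\begin{cor}\label{local}
For $m\geqslant 1$ the map $\oint:W^m/\partial\Omega^m\to\Add^m$ is an isomorphism.
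\end{cor}

\pf By Proposition \ref{two-poles} and Lemma \ref{parts}, the map $E/m$ induces its
inverse. \qed

\subsection{The quasi-isomorphism.}

\begin{thm}\label{main}
For any smooth algebraic super-variety $X$, the transgression
$\tau:\Omega^{\geqslant 2}_X\to\Add^{\geqslant 1}_X[-1]$ is a quasi-isomorphism.
More precisely, it is injective with contractible cokernel, and is a homotopy
equivalence of complexes of sheaves.
\end{thm}

\pf Assume first that $X$ is affine. Let $m\geqslant 1$ and
$\omega\in\Omega^{m+1}$. Since $\iota(\omega)\in\Omega^m\,\partial A$, Lemma
\ref{parts} with $q=0$ gives $E\tau(\omega)=m\,\iota(\omega)$. By Lemma
\ref{homotopy}(c),
\begin{equation}\label{left-inverse}
\mu E\tau(\omega)=m(m+1)\,\omega.
\end{equation}
So $\tau$ is injective. By Corollary \ref{local} and \eqref{tau}, its cokernel in
$\Add^m$ is the degree $m$ component of
$$Q=W/(\partial\Omega+\iota\Omega)=W/V.$$
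By Lemma \ref{homotopy}(b) we have $Q^0=0$, so we get an exact sequence of complexes
$$0\lra\Omega^{\geqslant 2}\overset{\tau}{\lra}\Add^{\geqslant 1}[-1]
\lra Q[-1]\lra 0.$$
By the same lemma, $h$ descends to $Q$ and satisfies $dh+hd=\Id$ there. Hence $Q$ is
contractible and $\tau$ is a quasi-isomorphism.

Further, \eqref{left-inverse} splits the sequence in each degree. If
$j:Q\to\Add^{\geqslant 1}$ is the corresponding section, then $djh+jhd$ is a section
which commutes with $d$. Thus $\tau$ is the embedding of a direct summand with
contractible complement. All these maps commute with restriction to affine open
subsets. Such subsets form a basis of the Zariski topology, so the theorem follows
for every $X$. \qed

\vskip .2cm

Applying the canonical truncation, we obtain the statement needed for chiral
differential operators.

\begin{cor}
The morphism
$$\tau:\ \bigl\{\Omega^2_X\to\Omega^{3,\cl}_X\bigr\}\lra
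\bigl\{\Add^1_X\to\Add^{2,\cl}_X\bigr\}$$
is a quasi-isomorphism. \qed
\end{cor}

\begin{rem}
A homotopy equivalence remains one after taking sections. So $\tau$ is also a
quasi-isomorphism on the sections over every open subset of $X$. Note also that the
smoothness of $X$ has played no role so far.
\end{rem}

\subsection{Additive functions.}

This subsection is not needed for Theorem \ref{main}. Its purpose is to recover the
other result of \cite{KV} on the transgression, which was first proved for ordinary
varieties in \cite{KV3}.

\begin{thm}\label{functions}
The maps
$$\Omega^{2,\cl}_X\overset{\tau}{\lra}\Add^{1,\cl}_X
\overset{d}{\longleftarrow}\Add^0_X$$
are isomorphisms. In particular, $d^{-1}\tau$ identifies closed 2-forms with
additive functions.
\end{thm}

\pf The assertion about $\tau$ is Theorem \ref{main} in the lowest degree. For the
assertion about $d$ we may assume that $X$ is affine and has \'etale coordinates
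$x^1,\dots,x^N$. We use the following Poincar\'e lemma.

\begin{lem}\label{poincare}
Let $S$ be an affine scheme over $C^I$, and $L=S\times_{C^I}\Lc_{C^I}X$. A closed
relative 1-form on $L$ over $S$ whose restriction to the space of arcs is zero has a
unique primitive vanishing on arcs.
\end{lem}

\noindent{\sl Proof of the lemma:} The $\Oc(S)$-module of polar parts $\Kc_c/\hO_c$
is projective, since its filtration by the order of pole has projective quotients.
Choose a splitting of $\Kc_c\to\Kc_c/\hO_c$. By base change it gives, for each
$R$-point of $S$, a natural decomposition $u=u_++u_-$ of the elements of $\Kc_c$
into regular and polar parts.

Let $\gamma$ be a loop over $R$. As $A$ is finitely generated, $\gamma$ is an arc
modulo some nilpotent ideal $\mathfrak n\subset R$. As the coordinates are \'etale,
there is a unique loop $\gamma_\lambda$ over $R[\lambda]$ which is congruent to
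$\gamma$ modulo $\mathfrak n$ and satisfies
$$\gamma_\lambda(x^i)=\gamma(x^i)_++\lambda\,\gamma(x^i)_-.$$
By uniqueness, $\gamma_\lambda$ does not depend on $\mathfrak n$, we have
$\gamma_1=\gamma$, and $\gamma_\lambda=\gamma$ if $\gamma$ is an arc. Moreover
$\gamma_0$ is an arc, because for $\lambda=0$ the lifting problem can be solved
inside $\hO_c$. We have thus constructed a homotopy $H:\mathbb A^1\times L\to L$
over $S$ which retracts $L$ onto the space of arcs. Let $k(\zeta)$ be the integral
of $H^*\zeta$ along $0\leqslant\lambda\leqslant 1$; on any affine scheme mapping to
$L$ the integrand is polynomial in $\lambda$. If the restriction of $\zeta$ to arcs
is zero, then so is that of $k(\zeta)$, and the usual homotopy formula reads
$\zeta=dk(\zeta)+k(d\zeta)$. This gives existence when applied to 1-forms, and
uniqueness when applied to functions. \qed

\vskip .2cm

The lemma covers $S\times\Lc X$ as well, by taking a constant map $S\to C$. In
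particular, $d$ is injective on $\Add^0$. Conversely, let $\xi$ be a closed additive
1-form, with its family $(\xi_I)$. By Corollary \ref{local} we can write
$\xi=\oint\alpha$ with $d\alpha\in\partial\Omega$ and take
$\xi_I(\phi)=\Res_c\phi^*\alpha$. These forms are closed, since the total residue
kills derivatives. Let $f$ and $f_I$ be the primitives of $\xi$ and $\xi_I$ which
vanish on arcs; the local primitives glue over $C^I$ by uniqueness. Each condition
of Definition \ref{additive}, including invariance, asserts the equality of two
functions which vanish on arcs and have the same relative differential. By
uniqueness again, these conditions hold. So $f$ is additive and $df=\xi$, which
proves Theorem \ref{functions}. \qed


\begin{thebibliography}{99}

\bibitem{Anderson} I. M. Anderson, {\em The variational bicomplex}, Utah State
University, 1989.

\bibitem{DZ} B. Dubrovin, Y. Zhang, Normal forms of hierarchies of integrable PDEs,
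Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160.

\bibitem{GMS} V. Gorbounov, F. Malikov, V. Schechtman, Gerbes of chiral differential
operators II, {\em Invent. Math.} {\bf 155} (2004), 605--680.

\bibitem{KV1} M. Kapranov, E. Vasserot, Vertex algebras and the formal loop space,
{\em Publ. Math. IH\'ES} {\bf 100} (2004), 209--269.

\bibitem{KV3} M. Kapranov, E. Vasserot, Formal loops III: Factorizing functions and
the Radon transform, arXiv:math/0510476.

\bibitem{KV} M. Kapranov, E. Vasserot, Supersymmetry and the formal loop space,
arXiv:1005.4466.

\bibitem{Kontsevich} M. Kontsevich, Deformation quantization of Poisson manifolds,
{\em Lett. Math. Phys.} {\bf 66} (2003), 157--216.

\bibitem{MSV} F. Malikov, V. Schechtman, A. Vaintrob, Chiral de Rham complex,
{\em Comm. Math. Phys.} {\bf 204} (1999), 439--473.

\end{thebibliography}

\end{document}
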